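# Reconstruction, Limbs, and the Split-Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reconstruction conjecture of Kelly and Ulam asserts that a graph on at least three vertices is determined by its vertex-deleted subgraphs. Decompositions are hard to use on this problem, because deleting a vertex can create separations that the graph did not have.

We prove the conjecture for every sufficiently large $n$-vertex graph that has a split (a 1-join) with at least $\sqrt{2n}$ vertices on each side. We also prove it for every sufficiently large graph that has a split but has neither twins nor pendant vertices.

In particular, all sufficiently large distance-hereditary graphs are reconstructible. So are all sufficiently large graphs whose prime induced subgraphs have fewer than $\sqrt{2n}-\frac12$ vertices.

## Introduction

A graph is *reconstructible* if it is determined up to isomorphism by its *deck*, the multiset of its unlabeled vertex-deleted subgraphs, or *cards*. Many known cases of the reconstruction conjecture concern graphs that come apart along a simple cut:

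1. *Components.* Disconnected graphs are reconstructible [2].
2. *Cut vertices.* Kelly [10] reconstructed trees, and Bondy [1] reconstructed separable graphs without pendant vertices. When pendant vertices are present there are partial results [7, 11].
3. *Modules.* Brignall, Georgiou and Waters [3] reconstructed the graphs with a nontrivial module, apart from two cases. In one, the only such module has two vertices. In the other, the maximal modules in each orbit of the quotient graph form a hereditary family.

*Splits* generalize both cut vertices and modules. Unlike cut vertices, they occur in 2-connected graphs, to which the conjecture reduces [17]. We know of no general reconstruction theorem for them. Even for *distance-hereditary graphs*, which splits decompose completely, the closest result that we know is that of Devi Priya and Monikandan [5]. It covers the 2-connected ones with $\operatorname{diam}G=2$ or $\operatorname{diam}G=\operatorname{diam}\overline G=3$. Clique separations of a different kind were recently used by Heinrich *et al.* [9] to reconstruct interval graphs.

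### Split-decomposition and reconstruction.

We show that a large non-reconstructible graph consists of one prime graph with small pieces attached along splits, and that these pieces have all the sizes $1,2,\dots,s$ for some $s<\sqrt{2n}$ (Theorem 15). The results in the abstract follow (Corollary 16). The one about twins and pendant vertices is an analogue for splits of Bondy's theorem. Throughout, $n\ge10^{14}$ is large enough; we have not optimized this bound.

The main difficulty is that a split of a card need not come from a split of the graph. A long cycle has no split, for instance, but its cards are paths. We therefore begin by recovering the sides of splits through a counting argument. This adapts the inclusion–exclusion method that Lovász [12], Müller [14] and Nash-Williams [15] used for edge reconstruction. Subgraphs are also counted together with their surroundings in [7, 8]. The step that produces the sizes $1,\dots,s$ is the counterpart of the hereditary-orbit criterion of [3].

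### Outline of paper.

Section 1 fixes the definitions, and Section 2 proves the counting lemma. In Section 3 we show that, in a counterexample, deleting a suitable vertex from a small side of a split gives a copy of another side. Section 4 excludes sides of intermediate size, and Section 5 excludes sides of linear size. Section 6 assembles the main theorem, and Section 7 discusses what remains open.

## 1. Definitions and Preliminaries

### 1.1 Graph definitions.

Graphs are finite and simple. Two vertices are *twins* if they have the same neighbors outside the pair. A vertex $x$ of a connected graph $X$ is *removable* if $X-x$ is connected. The deck determines the degree sequence, and also the degree of the vertex missing from each card [2].

For $A,B\subseteq V(X)$, let $r(A,B)$ be the rank over $\mathbb F_2$ of the $A\times B$ submatrix of the adjacency matrix. We use the standard inequality (see [16])
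$$r(A_1\cap A_2,B_1\cup B_2)+r(A_1\cup A_2,B_1\cap B_2)\le r(A_1,B_1)+r(A_2,B_2).\tag{1}$$

### 1.2 Limbs and types.

Let $X$ be connected. A *limb* is a nonempty proper subset $A\subset V(X)$ with $r(A,V(X)\setminus A)=1$. Equivalently, all outside vertices with a neighbor in $A$ have the same neighborhood $F$ in $A$, which we call the *frontier* of $A$. A *split* is a partition of $V(X)$ into two limbs with at least two vertices each. A connected graph is *prime* if it has at least five vertices and no split. Prime graphs are 2-connected.

A *type* $L$ is a graph with a distinguished vertex set $F$, taken up to isomorphism, such that adding a *root* adjacent to $F$ gives a connected graph $\widehat L$. Its size $|L|$ does not count the root. A limb $A$ has type $[A]=(X[A],F)$. We write $c_X(L)$ for the number of limbs of type $L$, and say that $L$ *occurs* in $X$ if $c_X(L)>0$. The graph $L*M$ is obtained from the disjoint union of two types by adding all edges between their frontiers. Thus $X=[A]*[V(X)\setminus A]$.

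The limbs contained in $A$ are its *sublimbs*. They and their types depend only on $[A]$. If $|A|\ge2$, then $x\in A$ is removable in $X$ exactly when it is removable in $\widehat{[A]}$. In particular, $A$ contains a removable vertex.

After a removable vertex is deleted, a limb remains a limb unless it or its complement becomes empty. Its type is unchanged if it did not contain that vertex.

A limb with at least two vertices is *irreducible* if it is not the disjoint union of two limbs. An *atom* is a limb that is irreducible or has exactly two vertices. Every limb with at least two vertices contains an atom, namely any minimal sublimb with at least two vertices.

### 1.3 Split-decomposition.

We use the graph-labeled trees of Gioan and Paul [6]. Each internal node of such a tree carries a graph, its *label*, whose vertices (*markers*) correspond to the tree edges at that node. The tree represents a graph on its leaves: two leaves are adjacent when the path between them enters and leaves every node through adjacent markers.

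A node is *degenerate* if its label is a clique or a star. A star has a *center* and *extremities*. A tree edge that links two cliques, or the center of one star to an extremity of another, can be contracted to give a single clique or star. This operation is a *join*. The tree is *reduced* if every node has degree at least three and no join is possible.

A *branch* is the set of leaves on one side of a tree edge. The *branches at* a node are the leaf sets of the subtrees left by removing that node.

**Theorem** (Cunningham [4]; see [6, §2]). *A connected graph $X$ on at least three vertices is represented by a unique reduced tree $T(X)$ whose labels are cliques, stars and prime graphs. Every label is an induced subgraph of $X$. The limbs of $X$ are its branches, together with the unions of some, but not all, of the branches at a degenerate node.*

A connected graph is distance-hereditary exactly when its tree has no prime node [6]. We record four consequences of the theorem.

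**(S1) Intersections.** Suppose two limbs meet and do not cover $V(X)$. Then their union is a limb. If one of them is a branch, they are nested.

**(S2) Kinds.** For $|L|\ge2$, the *top node* of $L$ is the neighbor of the root in $T(\widehat L)$. The *kind* of $L$ is *prime*, *clique*, *center* or *extremity*, according to the marker that leads to the root. A limb is irreducible exactly when its kind is prime.

If a limb is a union of at least two branches at a degenerate node, these are the branches below its top node. Its kind is clique at a clique-node. At a star-node its kind is extremity if it includes the branch at the center, and center otherwise.

**(S3) Gluing.** The tree $T(L*M)$ is obtained by linking the two top nodes in place of the roots. A join follows exactly when both kinds are clique, or when one is center and the other extremity. Hence irreducible limbs are branches, and the branches properly contained in a limb depend only on its type.

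**(S4) Deletion.** A vertex is removable unless it is attached to the center of a star. Let $x$ be removable and attached to the node $w$. To obtain $T(X-x)$, delete $x$ and its marker, and replace $w$ by the tree of the remaining label, suppressing $w$ if only two markers remain. Then perform any possible joins on the edges formerly at $w$.

A join preserves the roles of the surviving markers, so it makes no other join possible. All edges not incident with $w$ therefore survive. Every node other than $w$ and its degenerate neighbors keeps its label.

### 1.4 Conventions.

In Sections 2–5, $G$ and $H$ are non-isomorphic graphs with the same deck, on $n\ge10^{14}$ vertices. Both are connected, and neither is a tree. Their roles are symmetric.

For a removable vertex $v$ of $G$, a *mate* of $v$ is a vertex $y$ of $H$ with $H-y\cong G-v$. We fix an isomorphism and write $K=G-v=H-y$.

## 2. Counting Limbs

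### 2.1 Elementary lemmas.

The next two lemmas hold in any connected graph $X$. They are proved in Appendix A.

**Lemma 1.** *Let $A$ be a limb with $|A|\ge2$, let $x\in A$ be removable, and let $U$ be a limb of $X-x$.*

*(a) If $U\cap A=\emptyset$, then $U$ is a limb of $X$, of the same type.*

*(b) If $A-x\subseteq U$, then $U\cup\{x\}$ is a limb of $X$, and $X=[U\cup\{x\}]*B$, where $B$ is the type of the complement of $U$ in $X-x$.*

**Lemma 2.** *Every irreducible limb $A$ contains a removable vertex $x$ such that $A-x$ is a branch of $X-x$.*

### 2.2 The counting lemma.

**Lemma 3** (Limb counts). *We have $c_G(L)=c_H(L)$ in each of the following cases:*

*(a) $|L|\le n/8$;*

*(b) $L$ is irreducible and $n/100<|L|\le0.49n$.*

*Proof.* Put $a=|L|$, $N=n-a$ and $\delta=c_G(L)-c_H(L)$. Suppose that $\delta\ne0$.

A *copy* in a graph $X$ is a pair $(A,F)$ with $(X[A],F)\cong L$. Among the vertices outside a copy, let $n_0$ have no neighbor in $A$, and let $n_1$ have neighborhood $F$ in $A$. Call the other $n_2$ vertices *bad*. Summing over all copies, define
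$$P_X(x,y,z)=\sum x^{n_0}y^{n_1}z^{n_2}.$$
Then $\sum_vP_{X-v}=(\partial_x+\partial_y+\partial_z)P_X$. So this operator annihilates $D=P_G-P_H$, which means that
$$D(x,y,z)=D(x-z,y-z,0).\tag{2}$$
In $G$ and $H$, the copies with $n_2=0$ are exactly the limbs of type $L$, and they all have $n_1\ge1$.

(a) By (2), $D(1,1,-1)=2^N\delta$. Each graph has at most $2^a\binom na$ copies. Hence
$$2^{3n/4}\le2^{n-2a}\le2\binom na\le2(8e)^{n/8}<2^{1+0.56n},$$
which is false.

(b) By (S1), the limbs of type $L$ are pairwise disjoint, so each graph has fewer than 100 of them. Put $q=1/1000$ and $E=D(1,1,-q)-D(1,0,-q)$. By (2),
$$|E|=|D(1+q,1+q,0)-D(1+q,q,0)|\ge(1-200q)(1+q)^N.$$
On the other hand, $|E|\le\sum q^{n_2}$, where the sum is over the copies with $n_1\ge1$ in both graphs.

Delete each vertex independently with probability $q$, and consider one of these copies. With probability at least $q^{n_2}(1-q)^{a+1}$, its bad vertices are deleted, while $A$ and an outside vertex with neighborhood $F$ in $A$ survive. The copy is then an irreducible limb, and so a branch, of a component of the remaining graph. These components have at most $4n$ branches in total. Taking expectations in both graphs gives
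$$0.8\,(1+q)^N(1-q)^{a+1}\le8n.$$
This is false, since $0.51\ln(1+q)+0.49\ln(1-q)>10^{-5}$. ∎

## 3. The Limbs of a Counterexample

### 3.1 Cancellation.

We first show that $G$ and $H$ cannot differ only inside one small limb.

**Lemma 4** (Cancellation). *There are no types $L,L',B$ with $|L|=|L'|\le n/16$, $G=L*B$ and $H=L'*B$.*

*Proof.* Suppose there are, and let $u$ be the top node of $B$. By (S3), it appears in both trees, possibly enlarged by a join. Its branches inside $B$ are the same in both graphs. Its other branches, which we call *factors*, partition $L$ in $G$ and $L'$ in $H$. If $u$ is a star, its center leads either to the same branch of $B$ in both graphs, or to a factor in both.

The limbs inside $B$ are the same in both graphs. By Lemma 3(a), every type of size at most $n/8$ therefore has equally many limbs *not* inside $B$ in the two graphs. We count only these limbs, and find a type for which the counts differ. Each such limb satisfies one of the following:

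- (α) it is a sublimb of a factor;
- (β) $u$ is degenerate, and it is a union of at least two branches at $u$;
- (γ) it has more than $|L|$ vertices and, if $u$ is degenerate, it properly contains the union of all branches at $u$ of size at most $|L|$.

Indeed, if (α) and (β) fail, the complement of the limb lies in a single branch at $u$, properly so when $u$ is degenerate. That branch has at least $7n/8$ vertices.

*Case 1: $u$ is prime, a clique, or a star whose center branch has more than $|L|$ vertices.* The two multisets of factor types differ, since $G\not\cong H$. Let $M$ be a largest type whose multiplicities differ.

A limb of type $M$ is too small to satisfy (γ). If it satisfied (β), it would be too small to include the center branch of a star. By (S2), its kind would then be clique if $u$ is a clique, and center if $u$ is a star. No factor has that kind, because the trees are reduced.

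So only (α) contributes. Factors larger than $M$ contribute equally in the two graphs, and any other factor contributes only if its type is $M$. The counts differ.

*Case 2: $u$ is a star whose center branches, $Z$ in $G$ and $Z'$ in $H$, have different types.* Both are then factors. We may assume that $L$ has at least as many factors as $L'$. We count the type $L$, which has a positive count in $G$. In $H$, option (α) would give $L'=L$, and (γ) is excluded by size.

Consider (β). If $L$ has one factor, so does $L'$, and a limb as in (β) properly contains $L'$. Otherwise $L$ has kind extremity, with center branch of type $[Z]$. But a limb as in (β) either has kind center, or has center branch of type $[Z']$. So the count in $H$ is zero.

*Case 3: $u$ is a star, $[Z]=[Z']$ and $|Z|\le|L|$.* The multisets of types of the factors at extremities differ. Let $M$ be a largest type whose multiplicities differ. Let $M^+$ be the type of the union of the center branch and an extremity branch of type $M$. Its size is $|Z|+|M|\le n/8$, and we count $M^+$.

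Option (γ) is excluded by size. Option (α) contributes equally in both graphs, by the choice of $M$. By (S2), option (β) contributes the number of extremity branches of type $M$ at $u$. This number differs between the two graphs. ∎

**Lemma 5.** *Let $v$ be removable in $G$, with mate $y$. Let $A\ni v$ and $M\ni y$ be limbs of $G$ and $H$, each with at least two vertices. Then no limb $U$ of $K$ with $|U|+1\le n/16$ contains both $A-v$ and $M-y$.*

*Proof.* Otherwise Lemma 1(b) gives $G=[U\cup\{v\}]*B$ and $H=[U\cup\{y\}]*B$ with the same $B$, contrary to Lemma 4. ∎

### 3.2 Closure under deletion.

**Lemma 6** (Locating the mate). *Let $A$ be a limb of $G$ with $2\le|A|<n/2$ and $c_G([A])=c_H([A])$. Let $v\in A$ be removable, with mate $y$. Suppose that one of the following holds:*

*(a) $|A|=2$;*

*(b) $A$ is irreducible;*

*(c) $A-v$ is a branch of $K$ whose type does not occur in $G$.*

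*Then $y$ lies in a limb $M$ of $H$ with $|M|=|A|$. In cases (b) and (c), we can take $[M]=[A]$.*

*Proof.* In case (a), either $v$ has degree one or $A$ is a pair of twins. If $v$ has degree one, so does $y$, and $y$ forms a limb with its neighbor.

In all other cases we show that $c_K([A])<c_G([A])$. This suffices: if no limb of $H$ of type $[A]$ contained $y$, all of them would survive in $K$. Since $A$ itself is lost in $K$, it is enough to show that every limb $U$ of $K$ of type $[A]$ is also a limb of $G$ of that type. By Lemma 1(a), we may assume that $U$ meets $A-v$.

Suppose $A=\{v,v'\}$ is a pair of twins, so that $U=\{v',z\}$. The pairs $vz$, $v'z$ and $vv'$ are all edges or all non-edges. Hence $U$ is a pair of twins in $G$ as well.

In cases (b) and (c), one of $U$ and $A-v$ is a branch of $K$. By (S1), $U$ consists of $A-v$ and one more vertex. In case (b), this contradicts the irreducibility of $U$. In case (c), it shows that $[A]$ has a sublimb of type $[A-v]$, so that this type occurs in $G$. ∎

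**Lemma 7** (Closure). *Let $A$ be a limb of $G$ with $2\le|A|\le n/32$, and let $v\in A$ be removable. Suppose that $v$ lies in an atom contained in $A$, or that $A-v$ is a branch of $G-v$. Then $[A-v]$ occurs in $G$.*

*Proof.* Suppose not. Apply Lemma 6 to the atom, or to $A$. A mate $y$ of $v$ then lies in a limb $M$ of $H$ with $2\le|M|\le|A|$.

If $M-y$ met $A-v$, their union would be a limb of $K$, contradicting Lemma 5. So they are disjoint, and $[A-v]$ occurs in $H$ by Lemma 1(a). It then occurs in $G$ by Lemma 3(a). ∎

## 4. Limbs of Intermediate Size

### 4.1 A missing size.

A *tail* is a maximal path that starts at a vertex of degree one and uses only vertices of degree at most two. Since neither graph is a path, the tails of each are pairwise disjoint.

**Lemma 8.** *Every tail of $G$ or $H$ has fewer than $2\sqrt n$ vertices.*

*Proof.* Let $v$ be the pendant vertex of a tail of $G$ with $\ell\ge2$ vertices. Its mate $y$ has degree one. The graphs $G$, $K$ and $H$ have equally many pendant vertices, so $y$ is attached to a pendant vertex of $K$. This is not the former neighbor of $v$, since $G\not\cong H$. Hence $H$ has a tail with exactly $\ell-1$ vertices.

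Repeating the argument, we find tails of all sizes $1,\dots,\ell$ in the two graphs together. Thus $\ell(\ell+1)/2\le2n$. ∎

**Lemma 9** (Missing size). *There is an integer $t$ with $n/80<t+1\le n/40$ such that neither $G$ nor $H$ has a branch with $t+1$ vertices.*

*Proof.* In each graph, the branches with sizes in $(n/80,n/40]$ form fewer than 80 chains under inclusion. Indeed, the maximal ones are disjoint, and any two inside the same maximal one meet.

Suppose that all these sizes occur. Then one of the graphs, say $G$, has a chain
$$A_0\subset A_1\subset\dots\subset A_h,\qquad h\ge n/13000,$$
of such branches, given by consecutive tree edges. Let $u_i$ be the node between the edges of $A_{i-1}$ and $A_i$. Call $A_i\setminus A_{i-1}$ *level $i$*. A level $i\le h-2$ is *active* if it contains a removable vertex.

Let $v$ be removable and in level $i\le h-2$. By (S4), deleting $v$ preserves the edge of $A_j$ for $j\notin\{i-1,i\}$, and the label of $u_j$ for $|j-i|\ge2$. By Lemma 7, $[A_h-v]$ occurs in $G$. By (S3), $[A_{h-1}-v]$ is then the type of a *branch* of $G$. Branches of size $|A_{h-1}|-1>n/80$ are pairwise disjoint. So fewer than 80 types $[A_{h-1}-v]$ arise.

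*Claim.* Let $v,v'$ be removable vertices in levels $i<i'\le h-2$, with $[A_{h-1}-v]=[A_{h-1}-v']$. Then no level $j$ with $i+2\le j\le i'-2$ is active.

Fix an isomorphism between these types, and let $i+1\le j\le i'-2$. It maps the branch $A_j-v$ to a branch $D$ of $G-v'$ of size $|A_j|-1$. The set $A_j$ is also a branch of $G-v'$, with its subtree unchanged. Both $D$ and $A_j$ contain more than half of $A_{h-1}$, so $D\subset A_j$. It follows that $D=A_{j-1}$, and that $u_j$ has degree three, with a single leaf as level $j$.

Now let $j\ge i+2$ as well. The isomorphism takes the top node $u_j$ of $A_j-v$ to the top node $u_{j-1}$ of $A_{j-1}$. It respects the three directions: up the chain, down the chain, and to the leaf. These adjacent nodes cannot be two cliques, two stars centered upward, or two stars centered downward, since each case allows a join. So they are stars centered at their leaves, and level $j$ is not active. This proves the claim.

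By the claim, choosing every fourth active level gives pairwise distinct types. So there are at most 316 active levels. Hence there is a run of $\ell\ge(h-318)/317>2\sqrt n$ consecutive inactive levels, say $j-\ell+1,\dots,j$.

Each of these levels is a single vertex attached to the center of a three-marker star. Thus $A_j$ consists of $A_{j-\ell}$ and a path on $\ell$ vertices. One end of the path is joined to the frontier of $A_{j-\ell}$, and the other end is the frontier of $A_j$.

As long as the sublimb $A_{j-\ell}$ has at least two vertices, it contains an atom, and so a removable vertex in an atom. We can therefore apply Lemma 7 repeatedly to shrink it to a single vertex, and the resulting type occurs in $G$. So $G$ has a tail with at least $\ell$ vertices, contrary to Lemma 8. ∎

### 4.2 Lumps.

Fix $t$ as in Lemma 9. The following definitions apply to $G$, to $H$ and to their connected cards.

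A branch is *light* if it has at most $t$ vertices. A *core node* is a node that lies in the subtree of no light branch. The light branches at core nodes are exactly the maximal light branches, and they partition the vertex set.

We coarsen this partition into *lumps*. At a prime core node, each light branch is a lump. At a degenerate core node, the light branches together form one lump.

A limb with at most $t$ vertices either lies in a maximal light branch, or is a union of light branches at a degenerate core node. In both cases it lies in a single lump.

**Lemma 10.** *Let $X\in\{G,H\}$, and let $x$ be a removable vertex in a lump with at least two vertices. Then the lumps of $X-x$ are those of $X$, with $x$ deleted.*

*Proof.* An edge between core nodes has at least $t+2$ vertices on each side, so neither side becomes light.

Suppose $x$ lies in a maximal light branch $C$ with $|C|\ge2$, at the core node $u$. By (S4), the tree changes only within $C$, except that $C-x$ may become several branches at $u$ if $u$ is degenerate. The lumps are as claimed.

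Otherwise, $x$ is a leaf at a degenerate core node $u$ that has a second light branch $C$. If $u$ had degree three, $C\cup\{x\}$ would be a branch with at most $t+1$ vertices. By the choice of $t$ it would be light, and $u$ would not be a core node. So $u$ has degree at least four, and the tree just loses the leaf $x$. ∎

**Proposition 11.** *The set of sizes of the lumps of $G$ is $\{1,\dots,s\}$ for some $s<\sqrt{2n}$, and the same holds for $H$. In particular, every limb with at most $n/100$ vertices has fewer than $\sqrt{2n}$ vertices.*

*Proof.* Let $\Lambda$ be a lump of $G$ with $|\Lambda|\ge2$. It contains an atom $A$ with $|A|\le t$: take one inside a light branch, or take two leaves at a degenerate node. Let $v\in A$ be removable. By Lemma 6, its mate $y$ lies in a limb $M$ with $|M|=|A|$. Let $\Lambda'$ be the lump of $H$ containing $M$. By Lemma 10, both $\Lambda-v$ and $\Lambda'-y$ are lumps of $K$.

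Suppose they are equal. The maximal light branches of $K$ that meet $A-v$ have at most $t$ vertices in total, and the same holds for $M-y$. All these branches lie in one lump, so their union is a limb with at most $2t$ vertices. This contradicts Lemma 5.

So the two lumps differ, and by Lemma 10, $\Lambda-v$ is a lump of $H$. Thus whenever one graph has a lump of size $k\ge2$, the other has a lump of size $k-1$. As in Lemma 8, all lumps therefore have fewer than $2\sqrt n\le t$ vertices.

For $|L|\le t$, the number $c_X(L)$ is the sum, over the lumps of $X$, of their numbers of sublimbs of type $L$. By Lemma 3(a) and downward induction on $|L|$, the graphs $G$ and $H$ have equally many lumps of each type. So each has lumps of all sizes $1,\dots,s$, where $s$ is the largest size. This gives $s(s+1)/2\le n$. The last assertion follows because $t\ge n/100$. ∎

## 5. Large Limbs

Call a limb *small* if it has fewer than $\sqrt{2n}$ vertices. Call it *large* if both it and its complement have more than $n/100$ vertices. By Proposition 11, every limb of $G$ or $H$ with at most $n/2$ vertices is small or large.

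An *end* is a minimal large limb. Its proper sublimbs are small, so it is irreducible. Distinct ends are disjoint: otherwise, by (S1), they would cover the graph, and one would properly contain the complement of the other. A graph with a large limb has at least two ends, one on each side.

We also need the following observation.

**(∗)** *If $X\in\{G,H\}$ has no large limb, then $T(X)$ has a prime node all of whose branches are small.*

Indeed, some node has only branches with at most $n/2$ leaves, and these are small. If that node were degenerate, a union of its branches would be a limb with size in $[\sqrt{2n},2\sqrt{2n})$.

### 5.1 Reduction to two halves.

**Lemma 12.** *Every end of $G$ or $H$ has more than $0.49n$ vertices.*

*Proof.* Let $A$ be a smallest end over both graphs, say in $G$, and suppose that $|A|\le0.49n$. By Lemma 2, choose a removable $v\in A$ such that $A-v$ is a branch of $K$. By Lemmas 3(b) and 6, its mate $y$ lies in a limb $M$ of type $[A]$.

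By (S1), $A-v$ and $M-y$ are equal or disjoint. If they are equal, Lemma 1(b) gives $G\cong H$. If they are disjoint, $A-v$ is a limb of $H$ by Lemma 1(a). It is not small, so it is large, and it contains an end smaller than $A$. ∎

So each graph has either no end or exactly two, with sizes strictly between $0.49n$ and $0.51n$.

**Lemma 13.** *If $G$ has ends, then so does $H$.*

*Proof.* Every connected card of $G$ has an intact end of $G$ as a limb. Suppose that $H$ has no end, and take the prime node given by (∗). If some branch at this node had at least two vertices, deleting a removable vertex from it would preserve the node. That card would have no limb of size between $0.49n$ and $0.51n$.

So $H$ is prime, and all cards are connected. By Lemma 3(a), the small limbs of $G$ are single vertices. Hence $\widehat{[A]}$ is prime for each end $A$ of $G$. It follows that $H$ has a prime induced subgraph $H[Z]$ with $0.49n<|Z|-1<0.51n$.

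For each $y\notin Z$, the card $H-y$ has a split whose sides both have fewer than $0.51n$ vertices. Since $H[Z]$ is prime, one side $W_y$ contains all but at most one vertex of $Z$. Thus $|W_y\setminus Z|<0.02n$.

Choose $y_1,\dots,y_4\notin Z$ independently and uniformly, and write $W_i=W_{y_i}$. Since
$$12\cdot\frac{0.02n+1}{0.49n-1}<1,$$
there is a choice in which the $y_i$ are distinct and no $y_i$ lies in any $W_j$.

Apply (1) in $H$ with $A_i=W_i$ and $B_i=V(H)\setminus(W_i\cup\{y_i\})$, for $i=1,2$. The right side is 2. The set $B_1\cup B_2$ is the complement of $W_1\cap W_2$. As $H$ is prime, the first term on the left is at least 2, so the second term is zero. In other words, the only possible outside neighbors of $W_1\cup W_2$ are $y_1$ and $y_2$. Likewise, those of $W_3\cup W_4$ are $y_3$ and $y_4$.

Consider the nonempty set $(W_1\cup W_2)\cap(W_3\cup W_4)$. An outside neighbor of this set must be one of the $y_i$. It then lies outside both unions, so it belongs to both $\{y_1,y_2\}$ and $\{y_3,y_4\}$. There is no such vertex, which contradicts the connectedness of $H$. ∎

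### 5.2 Two halves.

**Proposition 14.** *Neither $G$ nor $H$ has a large limb.*

*Proof.* Otherwise, each has exactly two ends. Call a limb of a connected card a *half* if its size is strictly between $0.49n$ and $0.51n$ and all its proper sublimbs are small. A half is irreducible, so it is a branch.

Let $X\in\{G,H\}$ have ends $E_1,E_2$, and let $x$ be removable. A half of $X-x$ shares more than $0.23n$ vertices with some $E_i-x$, so by (S1) they are nested. Since $E_i-x$ is not small, it contains the half. Two halves inside the same $E_i-x$ are nested, hence equal. We have shown:

**(∗∗)** *Every half of $X-x$ lies in $E_1-x$ or $E_2-x$, and each of these contains at most one half. If $x\notin E_i$, then $E_i$ is itself a half.*

Let $A_1$ be a smallest of the four ends, say in $G$, and let $A_2$ be the other end of $G$. Choose $v\in A_1$ as in Lemma 2, with mate $y$. Any half of $K$ other than $A_2$ is smaller than all four ends. So an end of $H$ that avoids $y$ must equal $A_2$. We can therefore name the ends of $H$ so that $[M_2]=[A_2]$ and $y\in M_1$.

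The limbs $A_1-v$ and $M_1-y$ both avoid $A_2$, so they meet, and by (S1) they are nested. If $[M_1]=[A_1]$, they are equal, and Lemma 1(b) gives $G\cong H$. Hence $[M_1]\ne[A_1]$.

Suppose that $[A_1]=[A_2]$. Then $M_2$ is also a smallest end. The same argument, applied to $H$ and $M_2$, gives an end of $G$ of type $[M_1]$, which is impossible. So $[A_1]\ne[A_2]$, and no end of $H$ has type $[A_1]$.

Now let $v'\in A_2$ be removable, with mate $y'$. By (∗∗), $G-v'$ has no half of type $[A_2]$, so $y'\in M_2$. The half $A_1$ of this card is not $M_1$, so it lies in $M_2-y'$.

Let $v''\in A_2$ correspond to $y'$ under an isomorphism from $[M_2]$ to $[A_2]$. Then $v''$ is removable, and both halves of $G-v''$ have type $[A_1]$. But every connected card of $H$ has an end of $H$ among its halves. This is a contradiction. ∎

## 6. Reconstructible Classes

**Theorem 15** (Split-decomposition tree of a counterexample). *Let $G$ be a non-reconstructible graph on $n\ge10^{14}$ vertices. Then $G$ is connected, and $T(G)$ has a prime node at which the set of branch sizes is $\{1,\dots,s\}$, for some $s<\sqrt{2n}$.*

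*Proof.* By Proposition 14 and (∗), there is a prime node whose branches are all small. It is the only core node, so its branches are the lumps of $G$. Proposition 11 gives their sizes. ∎

**Corollary 16.** *A graph on $n\ge10^{14}$ vertices is reconstructible if any of the following holds:*

*(a) it has a split with at least $\sqrt{2n}$ vertices on each side;*

*(b) it has a split, but no twins and no vertex of degree one;*

*(c) all its prime induced subgraphs have fewer than $\sqrt{2n}-\frac12$ vertices;*

*(d) it is distance-hereditary.*

*Proof.* Suppose the graph is not reconstructible, and let $u$ be the node given by Theorem 15.

(a) One side of every split lies in a branch at $u$, so it has fewer than $\sqrt{2n}$ vertices.

(b) If there is a split, then $s\ge2$, so some branch has exactly two vertices. They are twins, or one of them has degree one.

(c) Let the label of $u$ have $p$ vertices. Then $n\le s(s+1)/2+(p-s)s$. Hence
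$$p\ge\frac ns+\frac{s-1}2\ge\sqrt{2n}-\frac12,$$
and this label is a prime induced subgraph.

(d) The tree of a connected distance-hereditary graph has no prime node. ∎

## 7. Conclusion

Corollary 16 proves the reconstruction conjecture for all but finitely many graphs in every class whose prime induced subgraphs have bounded order. This includes the distance-hereditary graphs, and so the ptolemaic graphs. Our proof does not cover the orders between $10^{14}$ and the range of McKay's computation [13], which handles all graphs with at most 13 vertices.

The bound $\sqrt{2n}$ marks a natural limit of the method. Suppose that the automorphism group of a prime graph acts on an orbit of size $s$ as the alternating group. Replace the vertices of this orbit by cliques of sizes $1,\dots,s$, in two ways that differ by a transposition. The resulting graphs are not isomorphic. Yet for each $k\ge2$, deleting a vertex from the clique of size $k$ gives the same card in both.

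A substantially lower threshold would therefore seem to need new information. One could try to show that such prime graphs must be very large, or to use the cards in which the prime node itself is damaged.

## References

1. J. A. Bondy. On Ulam's conjecture for separable graphs. *Pacific J. Math.* 31 (1969), 281–288.
2. J. A. Bondy and R. L. Hemminger. Graph reconstruction—a survey. *J. Graph Theory* 1 (1977), 227–268.
3. R. Brignall, N. Georgiou and R. J. Waters. Modular decomposition and the Reconstruction Conjecture. *J. Comb.* 3 (2012); arXiv:1112.1509.
4. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3 (1982), 214–228.
5. P. Devi Priya and S. Monikandan. Reconstruction of distance hereditary 2-connected graphs. *Discrete Math.* 341 (2018), 2326–2331.
6. E. Gioan and C. Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. *Discrete Appl. Math.* 160 (2012), 708–733.
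7. D. L. Greenwell and R. L. Hemminger. Reconstructing graphs. In *The Many Facets of Graph Theory*, Springer, 1969, 91–114.
8. C. Groenland, T. Johnston, A. Scott and J. Tan. Reconstruction from smaller cards. arXiv:2103.13359.
9. I. Heinrich, M. Kiyomi, Y. Otachi and P. Schweitzer. Interval graphs are reconstructible. arXiv:2504.02353.
10. P. J. Kelly. A congruence theorem for trees. *Pacific J. Math.* 7 (1957), 961–968.
11. V. Krishnamoorthy and K. R. Parthasarathy. On the reconstruction conjecture for separable graphs. *J. Austral. Math. Soc.* (1981).
12. L. Lovász. A note on the line reconstruction problem. *J. Combin. Theory Ser. B* 13 (1972), 309–310.
13. B. D. McKay. Reconstruction of small graphs and digraphs. *Australas. J. Combin.* 83 (2022), 448–457.
14. V. Müller. The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges. *J. Combin. Theory Ser. B* 22 (1977), 281–283.
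15. C. St. J. A. Nash-Williams. The reconstruction problem. In *Selected Topics in Graph Theory*, Academic Press, 1978, 205–236.
16. S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95 (2005), 79–100.
17. Y. Yang. The reconstruction conjecture is true if all 2-connected graphs are reconstructible. *J. Graph Theory* 12 (1988), 237–243.

## Appendix A. Proof of Lemmas 1 and 2

*Proof of Lemma 1.* Since $X-x$ is connected, the frontier of $A$ contains a vertex $x'\ne x$. Outside $A$, the vertex $x$ has either no neighbors or the same neighbors as $x'$. So if $U\cap A=\emptyset$, the neighborhood of $x$ in $U$ is empty or is the frontier of $U$. This proves (a). For (b), apply (a) to the complement of $U$ in $X-x$. ∎

*Proof of Lemma 2.* The top node of $A$ is prime. Suppose that one of its branches inside $A$ has at least two vertices. Take a removable $x$ in that branch. By (S4), the edge defining $A$ survives.

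Otherwise $\widehat{[A]}$ is prime, and every vertex of $A$ is removable. By (S3), there is at most one kind that $A-x$ must avoid, and it is determined by the complement of $A$. Let $F$ be the frontier of $A$. We show that each of the three kinds can be avoided.

- *Center.* If $A-x$ has this kind, then $X[A-x]$ is disconnected. The graph $X[A]$ is connected, because $\widehat{[A]}$ is 2-connected. Take a removable vertex $x$ of $X[A]$.

- *Clique.* Let $J$ be obtained from $X[A]$ by complementing the edges within $F$. If $A-x$ has kind clique, then $J-x$ is disconnected. Every nonempty union of components of $J$ is a limb of $X$. Since $A$ is irreducible, $J$ is connected. Take a removable vertex $x$ of $J$.

- *Extremity.* If $A-x$ has this kind, it contains a nonempty set $P$ disjoint from $F$ such that, in $X-x$, each vertex of $P$ has neighborhood $\emptyset$ or $F-x$ outside $P$. If $A=F$, there is no such set, and any $x$ works.

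  Otherwise, form $J$ from $X[A]$ as follows. Make $F$ a clique, and delete the edges between $F$ and those vertices of $A\setminus F$ that are adjacent to all of $F$. If $J$ were disconnected, the component containing $F$ and the union of the other components would both be limbs of $X$. So $J$ is connected. Take $x\notin F$ at maximum distance from $F$ in $J$. Then $J-x$ is connected, so no set $P$ as above exists. ∎
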